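# Random dilations to obtain geometric ergodicity and an optimal convergence rate in the Metropolis algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change of variable can make a random-walk Metropolis sampler geometrically ergodic, but it must be matched to the tails of the target, and it supplies no rate. We study a Metropolis sampler that dilates the current state about a randomly drawn point and evaluates the target density once per iteration. For regression posteriors whose factors have power-law or lighter tails, it is geometrically ergodic whenever the posterior is proper, however it is tuned. No fixed change of variable has this property. We then treat Borell's convex measures on $\mathbb R^d$, which include all log-concave distributions and distributions with arbitrarily heavy polynomial tails. For each of them, a suitable center and scale matrix give a relaxation time of order at most $d^2$, up to logarithms and factors depending on the tail index. No smoothness is assumed. No accept-reject sampler with a proposal fixed in advance can improve the exponent 2.

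*Key words and phrases.* Markov chain Monte Carlo, spectral gap, heavy tails, convex measure, ratio of uniforms, Metropolis–Hastings–Green algorithm.

## 1. Introduction

Error estimates in Markov chain Monte Carlo rest on the central limit theorem. For a reversible, geometrically ergodic chain, that theorem holds for every square-integrable functional [Roberts and Rosenthal (1997)]. A user who supplies only an unnormalized density would therefore like a sampler that is geometrically ergodic without further work. The user would also like to know how its rate depends on the dimension.

Random-walk Metropolis is not such a sampler, since it fails for every heavy-tailed target [Jarner and Tweedie (2003)]. Johnson and Geyer (2012) repaired it for many targets by an isotropic change of variable. As they point out, the user must still analyze the tails in order to choose the transformation. Their method gives no rate, and their correction [Johnson and Geyer (2013)] left even Poisson regression open.

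We replace the fixed transformation by a random one and prove three things.

1. One sampler is geometrically ergodic for a large class of regression posteriors, light-tailed or heavy-tailed, unimodal or not, as soon as the posterior is proper (Corollary 1). No fixed change of variable achieves this (Theorem 2).
2. For every convex measure with a given tail index, the same sampler, suitably centered and scaled, has relaxation time at most $d^2$ times logarithmic factors (Corollary 3).
3. Up to those factors, this is the best possible rate for an accept-reject sampler with a fixed proposal (Theorem 5).

Throughout, $d\ge2$, the target $\pi$ is a probability density on $\mathbb R^d$, and $Z$ is a standard normal vector in $\mathbb R^d$.

### 1.1. The dilation sampler

The tuning constants are a center $m\in\mathbb R^d$, an invertible matrix $A$ and a smallest step $\lambda_0\in(0,1/4]$. Put $w=\log(1/(2\lambda_0))$. One iteration from the state $x$ goes as follows, all draws being independent.

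1. Draw an *anchor* $U=m+RAZ$, where $R$ is uniform on $[1/2,1]$.
2. Draw $\lambda$ from the density $1/(w\lambda)$ on $[\lambda_0,1/2]$. Set $a=1-\lambda$ or $a=1/(1-\lambda)$, with equal probabilities.
3. Propose $x'=U+a(x-U)$, and move there with probability
$$
\tfrac12\min\bigl(1,\;a^d\pi(x')/\pi(x)\bigr).
$$

In polar coordinates about $U$, this is a random-walk Metropolis update of the log radius. It is thus an isotropic change of variable whose center is redrawn at every iteration. The factor $1/2$ serves only to make the transition operator $P$ positive.

The chain is reversible (Appendix A). Its Dirichlet form and spectral gap are
$$
\mathcal E(f)=\frac12\iint [f(x')-f(x)]^2\,\pi(x)\,dx\,P(x,dx'),
\qquad
\operatorname{Gap}=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}_\pi f}.
$$
The infimum may be taken over bounded $f$. We call $1/\operatorname{Gap}$ the *relaxation time*. The asymptotic variance of the sample mean of $f$ is at most $2\operatorname{Var}_\pi f/\operatorname{Gap}$.

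We say the chain is *geometrically ergodic* if $\|P^n(x,\cdot)-\pi\|_{TV}\le M(x)\varrho^n$, with $\varrho<1$ and $M(x)<\infty$, at every $x$ with $\pi(x)>0$. By *standard coordinates* we mean the affine coordinates in which $m=0$ and $A=I$.

The ingredients of the sampler are not new. Dilation about another member of an ensemble is the stretch move of Goodman and Weare (2010), which is related to the t-walk of Christen and Fox (2010). Dilations about a fixed center are the radial updates of Ostmeyer (2024). For randomized step sizes, see Grazzi, Livingstone and Riou-Durand (2026).

### 1.2. Geometric ergodicity, heavy tails and dimension

Recent transformation methods map $\mathbb R^d$ to a bounded space. The stereographic sampler [Yang, Łatuszyński and Roberts (2024)] is uniformly ergodic when $\pi(x)=O(|x|^{-2d})$. The sub-Cauchy sampler [Grazzi et al. (2026)] needs only $O(|x|^{-d-1})$, and the contraction sampler of Brešar and Mijatović (2026) only $O(|x|^{-d-\delta})$. These bounds must hold in every direction. A product of Cauchy densities decays like $|x|^{-2}$ along its axes and satisfies none of them. Ridges of this kind arise from the default priors of Gelman et al. (2008).

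Rates in high dimension are usually proved under convexity. We call $\pi$ a *convex density of index* $\nu>0$ if
$$
\pi\propto V^{-(d+\nu)},\qquad V:\mathbb R^d\to(0,\infty]\ \text{ convex}. \tag{1}
$$
These are the densities of the convex measures of Borell (1975). The multivariate $t$ density with $\nu$ degrees of freedom has index $\nu$. A density of index $\nu$ also has every smaller index, and a log-concave density has every index. We may therefore always take $\nu\le1$.

For smooth, strongly log-concave targets, Andrieu et al. (2024) show that random-walk Metropolis has relaxation time of order at most $d$ times the condition number. Power (2026) treats steep potentials. Hit-and-run, which needs a line search at each step, has a gap of order at least $d^{-2}$ on isotropic convex bodies [Kook and Vempala (2026); see also Lörler and Oberdörster (2026)].

For heavy tails, Chandrasekaran, Deshpande and Vempala (2009) give bounds that depend on the diameter of the support and on a Lipschitz constant. The bounds of Brešar and Mijatović (2026) require the transformed density to be log-concave. The closest work is that of Milinanni, Farghly and Yang (2026). For fixed $\nu>1$, they bound the mixing time of the sub-Cauchy sampler by $d^{\,b}$ for any $b>3+3/(\nu-1)$. They assume a warm start and bounds on two derivatives of $\log\pi$, and they obtain smaller exponents for spherically symmetric targets under a curvature condition.

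Our analysis uses the ratio-of-uniforms region of Kinderman and Monahan (1977). When $\nu=1$, the target is the image of the uniform distribution on that region, which is convex. Karawatzki, Leydold and Pötzelberger (2005) exploited this by running hit-and-run there. When $\nu<1$, the uniform distribution acquires a singular weight that is not log-concave. The dilation sampler never visits the region and does not use $\nu$ in its updates. We show that its random step sizes imitate a walk on the region at all heights at once, and we control the weight by a needle decomposition. The order $d^2$ over the whole class (1), and its optimality, appear to be new.

## 2. Convergence of the dilation sampler

### 2.1. Geometric ergodicity

We call $L:\mathbb R^d\to[0,\infty)$ *inward stable about* $m$ if there are $r,c>0$ such that
$$
L(x')\ge cL(x)\quad\text{whenever } x'\in\operatorname{conv}\bigl(\{x\}\cup B(m,r)\bigr). \tag{2}
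$$
The property is preserved by finite sums, finite products and multiplication by functions bounded away from zero and infinity. Every bounded quasi-concave function that is positive near $m$ has it. Indeed, such a function is bounded away from zero on a small ball $B(m,r)$, and $L(x')\ge\min(L(x),\inf_{B(m,r)}L)$.

A *power function* is a finite product
$$
p(x)=\prod_i\bigl(1+h_i(x)\bigr)^{-s_i},\qquad s_i>0,
$$
in which each $h_i$ is the maximum of zero and finitely many linear forms. Multivariate $t$ densities and products of them agree with power functions up to bounded factors. A power function is inward stable about every point, with every radius.

**Theorem 1.** *Suppose $\pi=Lp$, where $L$ is inward stable about $m$ and $p$ is an integrable power function. Then, for every $A$ and $\lambda_0$, the dilation sampler has a positive spectral gap and is geometrically ergodic.*

**Corollary 1.** *Suppose $\pi(x)\propto\prod_{i=1}^n g_i(a_i\cdot x)$, where each $g_i:\mathbb R\to(0,\infty)$ is continuous. Suppose each of the two tails of each $g_i$ satisfies one of the following conditions:*

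(i) *for some $s\ge0$, the function $|t|^sg_i(t)$ is eventually bounded away from zero and infinity;*

(ii) *the function $|t|^{d+1}g_i(t)$ is eventually nonincreasing in $|t|$.*

*If the product is integrable, the dilation sampler is geometrically ergodic for every $m$, $A$ and $\lambda_0$.*

Proofs of Theorem 1 and Corollary 1 are in Appendix B.

Conditions (i) and (ii) concern only the univariate functions $g_i$. The design vectors $a_i$ matter only through propriety of the posterior. The next theorem shows that no fixed transformation, isotropic or not, gives such a guarantee.

**Theorem 2.** *Let $d\ge3$, let $h$ be a diffeomorphism from an open subset of $\mathbb R^d$ onto $\mathbb R^d$, and let $q$ be a symmetric density. For an orthogonal matrix $O$ with columns $o_i$, let $X_O$ have density proportional to $\prod_{i=1}^d(1+(o_i\cdot x)^2)^{-1}$. For Haar-almost every $O$, the random-walk Metropolis sampler for $h^{-1}(X_O)$ with increment density $q$ is not geometrically ergodic.*

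The proof is in Appendix B. Corollary 1 applies to all of these targets.

### 2.2. Rates for convex densities

Let $\pi$ satisfy (1) with $\nu\le1$. Its ratio-of-uniforms region is
$$
\Omega=\operatorname{int}\{(y,t)\in\mathbb R^d\times(0,\infty):\ tV(y/t)\le1\}.
$$
This set is convex and bounded (Appendix D). Let $(Y,T)$ be uniform on $\Omega$.

**Corollary 2.** *If $\pi$ is a convex density and $m$ is interior to its support, the dilation sampler is geometrically ergodic for every $A$ and $\lambda_0$.*

The rate depends on how well the anchor fits the target. The function $V$ in (1) is determined only up to a constant multiple. We say that $(m,A)$ has *condition number at most* $\kappa$, where $\kappa\ge1$, if in standard coordinates the multiple can be chosen so that
$$
\Pr\{V(2Z)\le1\}\ge\tfrac34,
\qquad
E[\theta\cdot(Y,T)]^2\le\kappa\quad\text{for all unit }\theta\in\mathbb R^{d+1}. \tag{3}
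$$
Roughly, the anchor should not be much wider than the target, and $\kappa$ measures how much narrower it is.

The *Poincaré constant* of a distribution is the least $C_P$ such that $\operatorname{Var}f\le C_PE|\nabla f|^2$ for all locally Lipschitz $f$. Let $\psi\ge1$ be such that $C_P\le\psi^2\|\operatorname{Cov}\|_{op}$ for every log-concave distribution in dimension at most $d+1$. By Klartag (2023), we may and do take $\psi^2\le C\log d$. By the recent proofs of the Kannan–Lovász–Simonovits conjecture [Bizeul, Klartag and Lehec (2026), Balasubramanian and Kasiviswanathan (2026)], $\psi$ can be taken constant. We keep it explicit, so that nothing depends on those preprints. Except in Appendix B and the proof of Corollary 2, the letters $C$ and $c$ denote universal positive constants.

**Theorem 3.** *Let $\pi$ be a convex density of index $\nu\le1$. Suppose $(m,A)$ has condition number at most $\kappa$, and $\lambda_0\le1/(50d^2\sqrt\kappa)$. Put $\Lambda=\min(1/\nu,w)$. Then*
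$$
\frac1{\operatorname{Gap}}\le n_*:=Cw\left(\frac{\kappa\psi^2\Lambda^4d^2}{\nu}+\frac1{\nu^2}\right).
$$
*Moreover, in standard coordinates, $\|P^n(x,\cdot)-\pi\|_{TV}\le\varepsilon$ whenever $\pi(x)>0$, $0<\varepsilon<1$ and*
$$
n\ge Cn_*\bigl(dw+\log^+(1/\pi(x))+\log(1/\varepsilon)\bigr).
$$

Every convex density admits a good tuning, even if it has no mean.

**Theorem 4.** *Let $\pi$ be a convex density of index $\nu\le1$, and put*
$$
m=\frac{EY}{ET},\qquad
\Gamma=\frac{E(Y-mT)(Y-mT)^{\top}}{(ET)^2},\qquad
AA^{\top}=\frac{\Gamma}{C_0\psi^2\log d},
$$
*where $C_0$ is a sufficiently large universal constant. Then $(m,A)$ has condition number at most $C\psi^2\log d$. If $\pi$ is log-concave and $\nu=1$, the same holds with $m$ and $\Gamma$ replaced by the mean and covariance of $\pi$.*

Proofs of Corollary 2 and Theorems 3 and 4 are in Appendix D.

**Corollary 3.** *For every convex density of index $\nu\le1$, there is a tuning for which*
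$$
\frac1{\operatorname{Gap}}\le C\,\frac{\psi^4d^2\log^2d}{\nu}\,\min\Bigl(\frac1\nu,\log d\Bigr)^4+C\,\frac{\log d}{\nu^2}.
$$

*Proof.* Use the tuning of Theorem 4 and the largest $\lambda_0$ allowed by Theorem 3. Then $w\le C\log d$. ∎

With $\psi$ constant and $\nu$ fixed, the relaxation time is therefore $O(d^2\log^2d)$.

### 2.3. Optimality

Let $Q$ be a Markov kernel on $\mathbb R^d$. An *accept-reject sampler with proposal* $Q$ is a kernel $P$ that is reversible for its target and satisfies $P(x,B)\le Q(x,B)$ whenever $x\notin B$. This covers Metropolis–Hastings with any fixed proposal and random-walk Metropolis after any fixed change of variable. It also covers the stereographic, sub-Cauchy and dilation samplers.

**Theorem 5.** *For every $Q$ there is an orthogonal matrix $O$ such that every accept-reject sampler with proposal $Q$ for the uniform distribution on $O[-1,1]^d$ has $\operatorname{Gap}\le C/d^2$.*

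The proof is in Appendix E.

These targets have every index $\nu$. They all have the same mean, the same covariance and the same tuning in Theorem 4, so $Q$ may use that information. For each fixed $\nu$, Corollary 3 and Theorem 5 thus determine the best worst-case relaxation time of such samplers to be $d^2$, up to logarithmic factors.

## 3. Examples

### 3.1. Regression with a linear predictor

Every bounded, positive, log-concave function on $\mathbb R$ satisfies (i) or (ii) in each tail. So do the density and the distribution function of any Student $t$ law. Corollary 1 therefore covers logistic, probit and robit regression, Poisson regression with log link, and linear regression with normal, Laplace or Student errors of known scale. The prior may be flat, or a product of normal, Laplace or Student densities in the coefficients or in linear combinations of them.

One instance is logistic regression with independent Cauchy priors and separated data, where Ghosh, Li and Mitra (2018) observed very slow mixing of the Gibbs sampler. Another is Cauchy regression with a flat prior, whose posterior can have many modes.

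### 3.2. Exponential families and conjugate priors

A proper conjugate posterior for the natural parameter of an exponential family is log-concave. Corollary 2 gives geometric ergodicity, whether or not the natural parameter space is all of $\mathbb R^d$. With the tuning of Theorem 4, the relaxation time is at most $C\psi^4d^2\log^2d$, uniformly in the family, the design and the data. In particular, the Poisson regression question of Johnson and Geyer (2013) has a positive answer with an explicit rate.

### 3.3. Constrained and nonsmooth targets

Restriction to a convex set preserves (1). Corollary 3 therefore applies to a multivariate $t$ distribution with any degrees of freedom under arbitrary convex constraints.

For the uniform distribution on a convex body, tuned by Theorem 4, we have $\log(1/\pi)\le Cd\log d$ in standard coordinates. The sampler then mixes in $C\psi^4d^2\log^2d\,(d\log d+\log(1/\varepsilon))$ steps from every point of the body, including its corners.

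## 4. Discussion

Theorem 2 indicates why a random center succeeds where a fixed transformation fails. Following a narrow, heavy-tailed ridge requires long steps along the ridge and short steps across it. There are about $\rho^{d-1}$ possible ridges at distance $\rho$, and all must be reached in about $\log\rho$ steps. A random walk in Euclidean space has too little room for this. Dilations about different centers do not commute, and they do have the room.

Several things are not proved here. Corollary 1 gives no rate, and a multimodal posterior can mix very slowly. Funnel-shaped posteriors and unbounded densities need not satisfy (2). Theorem 3 states the cost of imperfect tuning, but we have not analyzed an adaptive scheme for learning $m$ and $A$. We do not claim that the logarithms or the dependence on $\nu$ in Corollary 3 are sharp. Finally, Theorem 5 is a worst-case statement about fixed proposals, and smooth targets can be sampled faster.

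## Appendix A: The Dirichlet form and total variation

Work in standard coordinates. Given $\lambda$ and $U$, let $\Phi(x)=(1-\lambda)x+\lambda U$. The proposal is $\Phi(x)$ or $\Phi^{-1}(x)$. The substitution $x'=\Phi(x)$ shows that the probability flow of the second kind of move is the reverse of the flow of the first. Hence $P$ is reversible, and
$$
\mathcal E(f)=\frac14E\int\min\bigl\{\pi(x),(1-\lambda)^d\pi(\Phi(x))\bigr\}\,[f(\Phi(x))-f(x)]^2\,dx. \tag{4}
$$

**Lemma 1.** *Suppose $\pi(x)>0$ and the chain leaves $x$ in one step with probability at least $\alpha>0$. Then*
$$
\|P^n(x,\cdot)-\pi\|_{TV}\le(1-\alpha)^{\lfloor n/2\rfloor}+\left(\frac{(2/\lambda_0)^d}{\alpha\,\pi(x)}\right)^{1/2}(1-\operatorname{Gap})^{n/2}.
$$

*Proof.* Given $\lambda$, $R$ and $a$, the proposal is normal, and $a^d$ times its density is at most $(\lambda R)^{-d}\le(2/\lambda_0)^d$. The state after the first move thus has density at most $(2/\lambda_0)^d/(\alpha\pi(x))$ relative to $\pi$. Since $P$ is positive, it contracts mean-zero functions in $L^2(\pi)$ by the factor $1-\operatorname{Gap}$. Condition on the time of the first move, which exceeds $\lfloor n/2\rfloor$ with probability at most $(1-\alpha)^{\lfloor n/2\rfloor}$. ∎

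## Appendix B: Proofs from Section 2.1

In this appendix, constants may depend on the target and on the sampler.

**Lemma 2.** *If $p$ is an integrable power function and $r>0$, then*
$$
\sup_{|y|\ge2r}\ \frac1{p(y)}\int_{B(\sigma y,\sigma r)}p(x)\,dx\to0\qquad\text{as }\sigma\to\infty.
$$

*Proof.* Suppose the ratio stays bounded away from zero along sequences $y_n$ and $\sigma_n\to\infty$. The ball $B(\sigma_ny_n,\sigma_nr)$ lies in $\{|x|\ge\sigma_nr\}$, so the integral tends to zero. Hence $p(y_n)\to0$ and $|y_n|\to\infty$.

Pass to a subsequence along which, for each linear form $\ell$ occurring in $p$, the sequence $\ell(y_n)$ is bounded, tends to $+\infty$ or tends to $-\infty$. Let $z_n$ be the orthogonal projection of $y_n$ on the common kernel of the forms of the first kind. Then $M=r+\sup_n|y_n-z_n|$ is finite. Discarding finitely many terms, we may assume that $|z_n|\ge2M$. We may also assume that every unbounded form has its limiting sign at $z_n$, with $|\ell(z_n)|\ge2M\|\ell\|$. Put $z=z_1$.

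Let $|v|\le M$ and $\sigma\ge1$. If some form in $h_i$ tends to $+\infty$, then
$$
h_i(z_n+v)\ge h_i(z_n)/2\ge c(1+h_i(y_n)),\qquad h_i(z+v)\le C.
$$
Otherwise $h_i(y_n)$ is bounded, and $h_i(z_n+v)=h_i(z+v)$, because each form in $h_i$ either takes the same value at both points or is negative at both. In either case, homogeneity gives
$$
1+h_i(\sigma(z_n+v))\ge c\,[1+h_i(y_n)]\,[1+h_i(\sigma(z+v))].
$$
Thus $p(\sigma(z_n+v))\le Cp(y_n)\,p(\sigma(z+v))$. Since $B(y_n,r)\subset B(z_n,M)$,
$$
\frac1{p(y_n)}\int_{B(\sigma_ny_n,\sigma_nr)}p\le C\int_{B(\sigma_nz,\sigma_nM)}p\le C\int_{|x|\ge\sigma_nM}p\to0,
$$
a contradiction. ∎

*Proof of Theorem 1.* Pass to standard coordinates. Recentering $p$ changes it by a factor bounded away from zero and infinity, which we absorb in $L$. Choose $r$ so that $L$, and hence $\pi$, satisfies (2) with the ball $B=B(0,2r)$. Then $\pi$ is bounded, and it is bounded away from zero on $B$. The density of the anchor is also bounded away from zero on $B$. By (2), the probability of leaving $x$ is bounded away from zero on $\{\pi>0\}$. By Lemma 1, it remains to prove that $\operatorname{Gap}>0$.

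Let $X_0\sim\pi$ and $X_k=(1-\lambda_k)X_{k-1}+\lambda_kU_k$. Here the $\lambda_k$ are distributed as in the sampler, the $U_k$ are uniform on $B(0,r)$, and all are independent. By (2) and (4),
$$
E[f(X_1)-f(X_0)]^2\le C\mathcal E(f).
$$
Also by (2), the density of $X_1$ is at most $C\pi$. Hence the density of $X_k$ is at most $C^k\pi$, and the triangle inequality gives
$$
E[f(X_n)-f(X_0)]^2\le C_n\mathcal E(f). \tag{5}
$$

Condition on the $\lambda_k$, and put $\sigma=\prod_{k\le n}(1-\lambda_k)^{-1}\ge(1-\lambda_0)^{-n}$. Then $X_n=X_0/\sigma+W$, where $W$ is independent of $X_0$ and lies in $(1-1/\sigma)B(0,r)$. Because of the term $\lambda_nU_n$, the density of $W$ is bounded by a constant that does not depend on $n$. Moreover $X_n\in\operatorname{conv}(\{X_0\}\cup B)$, so $L(X_0)\le CL(X_n)$. The density of $X_n$ at $y$ is therefore at most
$$
CL(y)\int_{B(\sigma y,\sigma r)}p(x)\,dx.
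$$
This is bounded on $B$. By Lemma 2, we can fix $n$ so large that it is at most $\pi(y)/4$ outside $B$.

Subtract a constant from $f$ so that $\int_Bf\,dx=0$. The last bound and (5) give
$$
\|f\|_{L^2(\pi)}\le C\mathcal E(f)^{1/2}+\tfrac12\|f\|_{L^2(\pi)}+C\Bigl(\int_Bf^2\,dx\Bigr)^{1/2}.
$$
For $x\in B$, the density of $\Phi(x)$ is bounded away from zero on $B$, uniformly in $x$. So (4) gives
$$
\int_Bf^2\,dx\le C\iint_{B\times B}[f(x)-f(x')]^2\,dx\,dx'\le C\mathcal E(f).
$$
Hence $\operatorname{Var}_\pi f\le C\mathcal E(f)$. ∎

*Proof of Corollary 1.* Since $g(t)g(0)=g(t_+)\,g(-(-t)_+)$, we may treat each tail as a separate factor $g_i(\ell_i(x)_+)$, with $\ell_i$ linear and $g_i$ defined on $[0,\infty)$. Write this factor as $L_i(x)(1+\ell_i(x)_+)^{-s_i}$. Here $s_i$ is the exponent in (i), or $s_i=d+1$ in case (ii). Up to bounded factors, each $L_i$ is a positive, bounded, monotone function of $\ell_i$. It is therefore inward stable about every point.

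It remains to show that $p=\prod_i(1+(\ell_i)_+)^{-s_i}$ is integrable. Let $p_0$ be the product over the factors of type (i). Let $H$ be the maximum of zero and the $\ell_i$ of type (ii). On $\{H\le1\}$ we have $p_0\le C\pi$. For $\sigma\ge1$ we have $p_0(\sigma x)\le p_0(x)$, and so
$$
\int_{H\le\sigma}p_0\le\sigma^d\int_{H\le1}p_0\le C\sigma^d.
$$
Since $p\le(1+H)^{-d-1}p_0$, summing over dyadic values of $H$ proves integrability. Now apply Theorem 1. ∎

*Proof of Theorem 2.* A reversible, geometrically ergodic chain has a positive gap [Roberts and Rosenthal (1997)]. If the theorem fails, there is thus a $\delta\in(0,1)$ such that the gap is at least $\delta$ for all $O$ in a set $\mathcal O$ of positive outer Haar measure. Let $\mu_O$ denote the law of $h^{-1}(X_O)$, and also its density. For $O\in\mathcal O$ and $\mu_O(S)\le1/2$,
$$
\frac\delta2\mu_O(S)\le\int_S\int_{S^c}\min\{\mu_O(u),\mu_O(v)\}\,q(v-u)\,dv\,du. \tag{6}
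$$
Choose $M$ so that $\int(q-M)_+\le\delta/4$ and $\int_{|z|>M}q\le\delta/4$. The first choice bounds the right side of (6) by $M\operatorname{vol}(S)+\delta\mu_O(S)/4$. Therefore
$$
\operatorname{vol}(S)\ge\delta\mu_O(S)/(4M). \tag{7}
$$

The second choice gives exponential tails, as in Jarner and Tweedie (2003). The law of $|X_O|$ does not depend on $O$, so there is an $s_0$ with $\mu_O(|u|>s_0)\le1/2$ for all $O$. Applying (6) to $S=\{|u|>s\}$, with $s\ge s_0$, gives
$$
\mu_O(|u|>s+M)\le(1-\delta/4)\,\mu_O(|u|>s).
$$
Thus, for large $\rho$, a ball $B_\rho$ of radius $C\log\rho$ satisfies $\mu_O(B_\rho^c)\le\rho^{-2}$ for all $O\in\mathcal O$.

The tube $S_O=O([\rho,2\rho]\times[-1,1]^{d-1})$ contains $X_O$ with probability between $c/\rho$ and $1/2$. By (7), the set $h^{-1}(S_O)\cap B_\rho$ has volume at least $c/\rho$. The directions $o_1$, for $O\in\mathcal O$, form a set of positive outer measure on the sphere. They therefore include $c\rho^{d-1}$ directions that are $C/\rho$-separated, and for large $C$ the corresponding tubes are disjoint. It follows that $c\rho^{d-2}\le\operatorname{vol}(B_\rho)\le C(\log\rho)^d$, which is false for large $\rho$. ∎

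## Appendix C: A Poincaré inequality with a singular weight

We use the following case of Klartag (2017), Theorems 1.2 and 1.5.

*Let $D\subset\mathbb R^n$, $n\ge2$, be bounded, open and convex. Let $h$ be integrable and nowhere zero on $D$, with $\int_Dh=0$. Then the uniform distribution on $D$ is a mixture of probability distributions $\rho_I$, each having a log-concave density on a segment $I$, such that $\int h\,d\rho_I=0$. There is a single 1-Lipschitz function $u$ on $D$ that is an arclength parameter on almost every $I$.*

The idea of using the concentration of $u$ to show that many segments are short comes from Klartag's needle proof of a theorem of Milman (2009).

**Lemma 3.** *Let $D\subset\mathbb R^n$, $n\ge2$, be bounded, open and convex, and suppose its last coordinate satisfies $0<\tau<t<\tau'$. Let $C_P$ be the Poincaré constant of the uniform distribution on $D$. Let $0<\nu\le1$ and $\Lambda\ge\min\{1/\nu,\,1+\log(\tau'/\tau)\}$, and let $\mu$ have density proportional to $t^{\nu-1}$ on $D$. Then every bounded, continuously differentiable $F$ satisfies*
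$$
\inf_{b\in\mathbb R}\int(F-b)^2\,d\mu\le C\Lambda^4C_P\int|\nabla F|^2\,d\mu.
$$

*Proof.* We begin in one dimension. Let $\rho$ be a log-concave density on an interval, with mean $s_0$ and standard deviation $\ell$. It is standard that $c\le\ell\rho(s_0)\le1$ and $\rho(s)\le C\ell^{-1}e^{-c|s-s_0|/\ell}$ [see Lovász and Vempala (2007), Section 5]. By log-concavity, for $s\ge s_0$ and $v\ge0$,
$$
\rho(s+v)/\rho(s)\le\rho(s_0+v)/\rho(s_0)\le Ce^{-cv/\ell}.
$$
Let $t(s)$ be affine, with values in $(\tau,\tau')$ on the interval, and put $k=t^{\nu-1}\rho$. We claim that
$$
\int_s^\infty k\le C\Lambda\ell\,k(s),\qquad s\ge s_0. \tag{8}
$$
This is immediate if $t$ is nondecreasing. Otherwise write $t(s+v)=t(s)(1-v/v_0)$, where $1-v/v_0\ge\tau/\tau'$ on the interval. Splitting the integral at $v_0/2$ gives
$$
\frac1{k(s)}\int_s^\infty k\le C\ell+Cv_0e^{-cv_0/(2\ell)}\int_{\tau/\tau'}^1\xi^{\nu-1}\,d\xi\le C\Lambda\ell.
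$$
The mirror image of (8) holds for $s\le s_0$. Fubini's theorem now gives, for continuously differentiable $G$,
$$
\int|G-G(s_0)|\,k\le C\Lambda\ell\int|G'|\,k. \tag{9}
$$
Jensen's inequality, together with (8) and its mirror image at $s=s_0$, gives
$$
t(s_0)^{\nu-1}\le\int k\le C\Lambda\,t(s_0)^{\nu-1}. \tag{10}
$$

Now let $\bar t$ and $M$ be the means of $t$ and $t^{\nu-1}$ under the uniform distribution on $D$, and normalize $\mu$ to be a probability measure. The marginal law of $t$ is log-concave, so (10) gives $M\le C\Lambda\bar t^{\,\nu-1}$.

Take a set $S$ with $\mu(S)=p\in(0,1)$, and apply Klartag's theorem to $h=t^{\nu-1}(1_S-p)$. Let $\ell_I$ be the standard deviation of arclength under $\rho_I$, and let $\bar t_I$ be the mean of $t$. Averaging over $I$, we have $E\ell_I^2\le\operatorname{Var}u\le C_P$ and $E\bar t_I=\bar t$. So, with probability at least $1/2$, the segment $I$ is *good*, meaning that $\ell_I\le2\sqrt{C_P}$ and $\bar t_I\le4\bar t$.

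On a good segment, (10) shows that $k_I=t^{\nu-1}\rho_I$ has mass at least $(4\bar t)^{\nu-1}\ge cM/\Lambda$. Exactly a fraction $p$ of this mass lies in $S$. Hence $\int|1_S-b|\,k_I\ge c\min(p,1-p)M/\Lambda$ for every constant $b$. By (9), every continuously differentiable $G$ satisfies
$$
c\min(p,1-p)M/\Lambda\le\int|1_S-G|\,k_I+C\Lambda\sqrt{C_P}\int|\nabla G|\,k_I.
$$
Averaging over good segments and dividing by $M$ gives
$$
\min(p,1-p)\le C\Lambda\int|1_S-G|\,d\mu+C\Lambda^2\sqrt{C_P}\int|\nabla G|\,d\mu. \tag{11}
$$

Let $F$ have $\mu$-median zero. Let $\vartheta$ be a smooth nondecreasing function that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. Apply (11) to $S=\{F>b\}$ and $G=\vartheta((F-b)/\delta)$, and integrate over $b\in\mathbb R$. The first term on the right contributes at most $C\Lambda\delta$. Letting $\delta\to0$ gives
$$
\int|F|\,d\mu\le C\Lambda^2\sqrt{C_P}\int|\nabla F|\,d\mu.
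$$
Apply this to $F|F|$, which also has median zero, and use the Cauchy–Schwarz inequality. ∎

## Appendix D: Proofs from Section 2.2

Write $\beta=d+\nu\le d+1$ and $\pi=V^{-\beta}/N$. The substitution $y=tx$ gives
$$
\int_\Omega F(y/t,t)\,dy\,dt=\int_{\mathbb R^d}\int_0^{1/V(x)}F(x,t)\,t^d\,dt\,dx. \tag{12}
$$

The set $\Omega$ is convex because the perspective $tV(y/t)$ is convex. To see that it is bounded, take a ball $B$ on which $V\le b$. If $V(x)<b$, then $V\le2V(x)$ on $(1-s)x+sB$, where $s=V(x)/b$. So $N$ is at least a fixed positive multiple of $V(x)^{-\nu}$, and $V$ is bounded away from zero. By (12), $\Omega$ then has finite volume. Being open and convex, it is bounded. When $V(x)$ is finite, $(x,1)/V(x)$ lies in the closure of $\Omega$. Hence $V(x)/(1+|x|)$ is bounded away from zero.

*Proof of Corollary 2.* Use standard coordinates, and choose $r,b$ with $V\le b$ on $B(0,r)$. If $x'=ax+(1-a)u$, where $0\le a\le1$ and $|u|\le r$, then
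$$
V(x')\le aV(x)+b\le CV(x)\frac{1+a|x|}{1+|x|}\le CV(x)\frac{1+|x'|}{1+|x|}.
$$
So $\pi(x)(1+|x|_\infty)^{\beta}$ is inward stable. Apply Theorem 1 with $p=(1+|x|_\infty)^{-\beta}$. ∎

We now assume (3) and work in standard coordinates. Let $K=\{V\le1\}$, and let $\varphi$ be the density of $Z$. The convex set $K/2$ has Gaussian measure at least $3/4$. It contains $B(0,1/2)$, since otherwise it would lie in a half-space of smaller measure.

Fix a bounded measurable $f$. For $0<\eta\le1/2$, put
$$
\Delta_\eta=\{(\lambda,b):\ \eta/2<\lambda<\eta,\ \ \lambda/2<b<\lambda\},
$$
$$
D_\eta(x)=\eta^{-2}\int_{\Delta_\eta}\int_K[f((1-\lambda)x+bz)-f(x)]^2\varphi(z)\,dz\,d\lambda\,db.
$$
The variable $b$ stands for $\lambda R$. The next lemma smooths $f$. It is where the random radius $R$ is needed, because $R$ lets $\lambda$ vary while $b$ stays fixed.

**Lemma 4.** *There is a bounded, continuously differentiable $g_\eta$ such that, for all $x$,*
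$$
[g_\eta(x)-f(x)]^2+\eta^2|\nabla g_\eta(x)|^2+\eta^2[x\cdot\nabla g_\eta(x)]^2\le CD_\eta(x).
$$

*Proof.* Let $\chi(z)=(1-2\operatorname{dist}(z,K/2))_+$. This function vanishes outside $K$, because $K/2+B(0,1/2)\subset K$. The probability density $\omega=\chi\varphi/\int\chi\varphi$ is Lipschitz and compactly supported. For every unit vector $e$, almost everywhere,
$$
\omega\le C\varphi1_K,\qquad|e\cdot\nabla\omega(z)|\le C(1+|e\cdot z|)\varphi(z)1_K(z).
$$
Fix a smooth probability density $\zeta$ compactly supported in $\{1/2<\lambda<1,\ \lambda/2<b<\lambda\}$, and put $\zeta_\eta(\lambda,b)=\eta^{-2}\zeta(\lambda/\eta,b/\eta)$. Define
$$
g_\eta(x)=\iiint f(x')\,\zeta_\eta(\lambda,b)\,b^{-d}\,\omega\Bigl(\frac{x'-(1-\lambda)x}{b}\Bigr)\,dx'\,d\lambda\,db.
$$
This is bounded and continuously differentiable. On the factor involving $\omega$, the operator $x\cdot\nabla_x$ acts as $-(1-\lambda)\partial_\lambda$. We integrate by parts in $\lambda$ and substitute $x'=(1-\lambda)x+bz$. Writing $\delta f=f((1-\lambda)x+bz)-f(x)$, we obtain
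$$
\begin{aligned}
g_\eta(x)-f(x)&=\iiint\delta f\;\zeta_\eta\,\omega(z)\,dz\,d\lambda\,db,\\
e\cdot\nabla g_\eta(x)&=-\iiint\delta f\;\frac{1-\lambda}{b}\,\zeta_\eta\;e\cdot\nabla\omega(z)\,dz\,d\lambda\,db,\\
x\cdot\nabla g_\eta(x)&=\iiint\delta f\;\partial_\lambda[(1-\lambda)\zeta_\eta]\,\omega(z)\,dz\,d\lambda\,db.
\end{aligned}
$$
Subtracting $f(x)$ in the last two lines is allowed because their kernels integrate to zero. On $\Delta_\eta$ we have $b>\eta/4$, $\zeta_\eta\le C\eta^{-2}$ and $|\partial_\lambda[(1-\lambda)\zeta_\eta]|\le C\eta^{-3}$. Apply the Cauchy–Schwarz inequality to each line. In the second, use $E(1+|e\cdot Z|)^2\le4$ and take the supremum over $e$. ∎

*Proof of Theorem 3.* Put $\tau=1/(2(d+1))$ and $\tau'=\sup_\Omega t$. The centroid of a convex body in $\mathbb R^{d+1}$ is at least a fraction $1/(d+2)$ of the width away from any supporting hyperplane. Hence
$$
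\tau'\le(d+2)ET\le(d+2)\sqrt\kappa.
$$
Let $\eta_j=2^{-j-1}$, and let $J$ be the set of $j\ge0$ with $\eta_j>\tau/(4\tau')$. Since $V(0)\le1$, we have $\tau'\ge1$, so $0\in J$. The assumption on $\lambda_0$ implies that $\eta_j/2\ge\lambda_0$ for $j\in J$, and that $1+\log(\tau'/\tau)\le w$.

*Step 1: the probability flow.* Let $z\in K$ and $0<b\le\lambda\le1/2$, and put $x'=(1-\lambda)x+bz$. Since $(b/\lambda)z\in K$, convexity gives
$$
V(x')\le(1-\lambda)V(x)+\lambda. \tag{13}
$$
Consequently
$$
\min\{V(x)^{-\beta},\,(1-\lambda)^dV(x')^{-\beta}\}\ge(V(x)+2\lambda)^{-\beta}. \tag{14}
$$
The sets $\Delta_{\eta_j}$ are disjoint. On $\Delta_{\eta_j}$, for $j\in J$, the density of $(\lambda,\lambda R)$ is at least $2/(w\eta_j^2)$. By (4) and (14),
$$
\sum_{j\in J}\int D_{\eta_j}\,(V+2\eta_j)^{-\beta}\,dx\le2wN\,\mathcal E(f). \tag{15}
$$

*Step 2: the region $V\le d+1$.* Let $\Omega_\tau=\Omega\cap\{t>\tau\}$, and let $d\mu=t^{\nu-1}\,dy\,dt$ on $\Omega_\tau$. The point $(0,1)$ is in the closure of $\Omega$. Shrinking $\Omega$ toward it by the factor $1-\tau$ maps $\Omega$ into $\Omega_\tau$. Hence
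$$
\operatorname{vol}\Omega_\tau\ge(1-\tau)^{d+1}\operatorname{vol}\Omega\ge\tfrac12\operatorname{vol}\Omega.
$$
By (3), the uniform distribution on $\Omega_\tau$ has covariance at most $2\kappa I$. Its Poincaré constant is thus at most $2\kappa\psi^2$.

We use steps of size about $1/(dt)$ at height $t$. Take a smooth $\theta\ge0$, vanishing outside $(-1,1)$, whose integer translates sum to one. Put $\theta_j(t)=\theta(\log_2(t/\tau)-j)$, and define on $\Omega_\tau$
$$
F(y,t)=\sum_{j\in J}\theta_j(t)\,g_{\eta_j}(y/t).
$$
At each $t\in(\tau,\tau')$, at most two terms are active. Their indices lie in $J$ and satisfy $\tau/4<\eta_jt<\tau$. Also $\sum_j\theta_j=1$, $\sum_j\theta_j'=0$ and $|\theta_j'|\le C/t$.

With $x=y/t$, the gradient of $g(y/t)$ in $(y,t)$ is $t^{-1}(\nabla g(x),-x\cdot\nabla g(x))$. Moreover $\sum_j\theta_j'g_{\eta_j}=\sum_j\theta_j'(g_{\eta_j}-f)$. Lemma 4 therefore gives
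$$
[F(y,t)-f(x)]^2+\tau^2|\nabla F(y,t)|^2\le C\sum_{j\in J}1\{\eta_jt<\tau\}\,D_{\eta_j}(x).
$$
By (12), the $\mu$-integral of the $j$th summand is at most
$$
\frac1\beta\int D_{\eta_j}\max(V,\eta_j/\tau)^{-\beta}\,dx\le\frac e\beta\int D_{\eta_j}\,(V+2\eta_j)^{-\beta}\,dx.
$$
Here we used $V+2\eta_j\le(1+2\tau)\max(V,\eta_j/\tau)$ and $(1+2\tau)^\beta\le e$. Combining this with (15) and Lemma 3, we find a constant $f_0$ such that
$$
\int[f(y/t)-f_0]^2\,d\mu\le C\kappa\psi^2\Lambda^4d^2\,\frac{wN}{\beta}\,\mathcal E(f).
$$
By (12), the left side equals $\beta^{-1}\int(f-f_0)^2(V^{-\beta}-\tau^\beta)_+\,dx$. When $V\le d+1$, we have $\tau^\beta\le V^{-\beta}/2$. Writing $G=f-f_0$, we conclude that
$$
I_0:=\int_{V\le d+1}G^2V^{-\beta}\,dx\le C\kappa\psi^2\Lambda^4d^2\,wN\,\mathcal E(f). \tag{16}
$$

*Step 3: the region $V>d+1$.* On this region, which we call the tail, put $v=(V-1)^{-\beta}$. There
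$$
V^{-\beta}\le v\le4V^{-\beta}\le4e\,(V+1)^{-\beta}. \tag{17}
$$
Let $I_1=\int_{\rm tail}G^2v\,dx$, which is finite. Fix $(\lambda,b)\in\Delta_{1/2}$ and $z\in K$. Put $a=1-\lambda\in(1/2,3/4)$ and $\Phi(x)=ax+bz$.

Let $x$ be in the tail, and let $x'=\Phi(x)$. If $x'$ is also in the tail, (13) gives $V(x')-1\le a(V(x)-1)$, and so $a^{-d}v(x)\le a^\nu v(x')$. Otherwise we use $V(x')\le a(V(x)+1)$ and (17) to get $a^{-d}v(x)\le4eV(x')^{-\beta}$. Since $a^\nu\le1-\nu/4$, a change of variable yields
$$
\int_{\rm tail}G(\Phi(x))^2v(x)\,dx\le(1-\nu/4)I_1+4eI_0.
$$
Now use
$$
G^2\le(1+\nu/8)(G\circ\Phi)^2+(1+8/\nu)(f\circ\Phi-f)^2.
$$
Because $(1+\nu/8)(1-\nu/4)\le1-\nu/8$, we obtain
$$
I_1\le\frac C\nu I_0+\frac C{\nu^2}\int(f\circ\Phi-f)^2(V+1)^{-\beta}\,dx.
$$
Average this over $(\lambda,b,z)$ with the measure that defines $D_{1/2}$, whose mass is at least $9/64$. The term $j=0$ of (15) then gives
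$$
I_1\le CI_0/\nu+CwN\mathcal E(f)/\nu^2.
$$
Since $N\operatorname{Var}_\pi f\le I_0+I_1$, this and (16) prove the bound on the gap.

*Step 4: total variation.* Put $\lambda_1=1/(50d^2\sqrt\kappa)$. If $\lambda_1\le\lambda\le2\lambda_1$, then $2\lambda\le V(x)/(d+1)$, because $V\ge1/\tau'$. By (14), a proposal with such a $\lambda$, with $a=1-\lambda$ and with $Z\in K$ is accepted with probability at least $1/(2e)$. The chain therefore leaves every point of $\{\pi>0\}$ with probability at least $c/w$. Apply Lemma 1. ∎

The proof of Theorem 4 uses the following inequality of Bizeul and Klartag (2025), Theorem 1.5. *If $X$ is log-concave on $\mathbb R^d$, with mean zero and identity covariance, and $\|\cdot\|$ is a finite, nonnegative, convex and positively homogeneous function, then*
$$
E\|Z\|\le C\psi\sqrt{\log d}\;E\|X\|. \tag{18}
$$

*Proof of Theorem 4.* The quantities $m$ and $\Gamma$ are affinely equivariant and do not depend on the multiple of $V$. We may thus assume that $ET=1$, $m=0$ and $\Gamma=I$. Then $Y$ is log-concave with mean zero and identity covariance. Also $ET^2\le2$, because $T$ is positive and log-concave. So the second moment matrix of $(Y,T)$ is at most $4I$.

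The centroid $(0,1)$ belongs to $\Omega$. Hence $V(0)\le1$, and the origin is interior to $\{V\le2\}$. Let $\|\cdot\|$ be the Minkowski functional of that set. For $0\le s\le1$ we have $V(sx)\le1+sV(x)$, and so $\|x\|\le\max(1,V(x))$. Therefore
$$
\|Y\|=T\|Y/T\|\le\max(T,1),\qquad E\|Y\|\le2.
$$
By (18) and Markov's inequality, with $M=C\psi\sqrt{\log d}\ge1$,
$$
\Pr\{V(Z/M)\le e^2\}\ge3/4. \tag{19}
$$
Take $A=I/(2M)$, and replace $V$ by $V/e^2$. In standard coordinates, (19) becomes the first condition in (3), and $(Y,T)$ becomes $e^2(2MY,T)$. The second condition then holds with $\kappa=CM^2$.

In the log-concave case, let $X\sim\pi$ have mean zero and identity covariance. Take $V=(\sup\pi/\pi)^{1/(d+1)}\ge1$. By (12), $Y/T$ has the law of $X$, and $T\le1$. So the second moment matrix of $(Y,T)$ is at most $I$. The function $\log V$ is convex and nonnegative. The entropy bound $E\log(\sup\pi/\pi(X))\le d$ [Bobkov and Madiman (2011)] gives $E\log V(X)\le1$, and Jensen's inequality gives $\log V(0)\le1$. As before, the Minkowski functional of $\{\log V\le2\}$ satisfies $\|x\|\le\max(1,\log V(x))$. Thus $E\|X\|\le2$, so (19) holds again, and we finish in the same way. ∎

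## Appendix E: Proof of Theorem 5

Let $K=[-1,1]^d$, and let $\pi_O$ be uniform on $OK$. The test functions $f_i(x)=|(O^\top x)_i|$ each have variance $1/12$, and
$$
\sum_i[f_i(x')-f_i(x)]^2\le\delta(x,x'):=\min(|x'-x|^2,|x'+x|^2).
$$
By reversibility, it suffices to count the moves that do not decrease the norm. Every sampler in the theorem therefore satisfies
$$
\frac d{12}\operatorname{Gap}\le\Psi(O):=\iint\delta(x,x')\,1\{|x'|\ge|x|,\ x'\in OK\}\,Q(x,dx')\,\pi_O(dx).
$$
We show that the Haar average of $\Psi$ is at most $C/d$.

Write $x'=ax+v$, where $v\perp x$ and $|v|=s\sqrt d$. Replacing $x'$ by $-x'$ does not change the integrand, so we may assume $a\ge0$. Put $\epsilon=\max(|a-1|,s)$ and $\bar\epsilon=\min(\epsilon,1)$. If $x$ and $x'$ are both in $OK$, then $\delta(x,x')\le2d\bar\epsilon^2$.

Let $O$ be Haar distributed. Given $O^\top x=\xi$, the vector $O^\top x'$ is distributed as $\xi'=a\xi+s\sqrt d\,\Theta$, where $\Theta$ is a uniform unit vector orthogonal to $\xi$. Since $Q$ does not depend on $O$, Fubini's theorem bounds the Haar average of $\Psi$ by the mean, over $\xi$ uniform on $K$, of any measurable upper bound for
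$$
H(\xi)=\sup\bigl\{2d\bar\epsilon^2\Pr(\xi'\in K\mid\xi):\ a,s\ge0,\ \ a^2|\xi|^2+s^2d\ge|\xi|^2\bigr\}.
$$

By Hoeffding's inequality, $|\xi|^2\ge d/4$ except with probability $Ce^{-cd}$. Fix such a $\xi$, and an admissible pair $(a,s)$ with $\epsilon>0$. If $a<1$, the constraint gives $s\ge\sqrt{1-a}/2$, and hence $s\ge\epsilon/2$.

Represent $\Theta$ as $Z'/|Z'|$, where $Z'=Z-(Z\cdot\xi)\xi/|\xi|^2$. Outside an event of probability $Ce^{-cd}$, we have $|Z\cdot\xi|\le|\xi|^2$ and $|Z'|\le2\sqrt d$. Suppose these bounds hold, and some coordinate satisfies
$$
|\xi_i|\ge1-\bar\epsilon/4,\qquad\operatorname{sign}(\xi_i)Z_i\ge11.
$$
Then $\operatorname{sign}(\xi_i)Z'_i\ge10$, so $|\xi_i'|\ge a(1-\bar\epsilon/4)+5s$. This exceeds one in every case.

- If $a<1$, it is at least $1-5\epsilon/4+5\epsilon/2$.
- If $a\ge1$ and $\epsilon=s$, it is at least $1-\epsilon/4+5\epsilon$.
- If $a\ge1$ and $\epsilon=a-1$, it is at least $(1+\bar\epsilon)(1-\bar\epsilon/4)$.

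Let $p_0=\Pr(Z_1\ge11)$, and let $n(u)$ be the number of $i$ with $|\xi_i|\ge1-u$. We have shown that
$$
\Pr(\xi'\in K\mid\xi)\le Ce^{-cd}+(1-p_0)^{n(\bar\epsilon/4)}.
$$
Splitting the range of $\bar\epsilon$ dyadically gives
$$
H(\xi)\le Cde^{-cd}+2d\sum_{j\ge0}4^{-j}(1-p_0)^{n(2^{-j-3})}.
$$
For the exceptional $\xi$ we use $H\le2d$. Finally, $E(1-p_0)^{n(u)}=(1-p_0u)^d\le e^{-p_0ud}$. The Haar average of $\Psi$ is therefore at most
$$
Cde^{-cd}+2d\sum_{j\ge0}4^{-j}\exp(-p_0d\,2^{-j-3})\le C/d.
$$
Some $O$ thus has $\Psi(O)\le C/d$, and for that $O$ we have $\operatorname{Gap}\le C/d^2$. ∎
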